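\documentclass[reprint,amsmath,amssymb,pra]{revtex4-1}
\usepackage{braket}
\usepackage{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Certifying Boson Sampling with Gaussian input states from a constant number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boson Sampling device with Gaussian input states can be certified through the fidelity of the state that reaches its detectors. Existing protocols that measure the modes separately need a number of copies that grows with the number of modes $m$, for instance as $m^5$ in the time-bin proposal of Abrahao, Mansouri, and Lund. Here we remove this growth. Each mode is tapped by a beamsplitter, the tap is read by dual-homodyne detection, the remaining light is displaced according to the outcomes, and the parity of the total photon count is recorded. For the scattershot state, we prove that the mean of this $\pm1$ outcome is exactly the fidelity, whatever state is prepared. For every pure Gaussian target, the same setup detects an infidelity $\varepsilon$ with failure probability $\delta$ from $\mathcal O(L\varepsilon^{-1}\ln\delta^{-1})$ copies, where $L$ is at most $m$ and at most one plus the spread of the squeezing parameters. For bounded squeezing this is optimal among all measurements, whereas Gaussian measurements alone require $\Omega(m/\varepsilon^2)$ copies. The prepared state need not be Gaussian, and the certification extends to correlated copies at a constant-factor cost.
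\end{abstract}

\maketitle

\section{Introduction}

Boson Sampling is the task of sampling the photon counts at the output of a linear optical network. Under plausible complexity conjectures, no classical computer can perform it efficiently~\cite{AA}. Scattershot Boson Sampling~\cite{Lund2014} and Gaussian Boson Sampling~\cite{Hamilton2017} replace the single-photon inputs by squeezed light, and experiments of the latter kind have reached a hundred modes and more~\cite{Zhong2020,Madsen2022}. The hardness arguments concern a device whose output is close to the ideal distribution in total variation distance. For the flat distributions typical of Boson Sampling, this cannot be established from polynomially many samples alone~\cite{Hangleiter2019}.

One can instead certify the state $\rho$ before detection, through its fidelity $F=\bra\psi\rho\ket\psi$ with the target $\ket\psi$. Undoing the network and the squeezing and then testing for vacuum would measure $F$ directly, but it would require a trusted device as complex as the one under test. The useful protocols are those that act on each mode separately.

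Aolita \textit{et al.}~\cite{Aolita2015} gave such a protocol, based on a fidelity witness estimated by homodyne detection. Abrahao, Mansouri, and Lund~\cite{AML} incorporated it into a time-bin scattershot experiment that switches between dual-homodyne and single-photon detection. They assume a Gaussian state and independent and identically distributed (i.i.d.) copies, and find that about $1.3\times10^6\,m^5$ copies suffice for $m\geq25$ modes. Later protocols with Gaussian measurements cover further targets, are more robust, or drop the i.i.d.\ assumption~\cite{Chabaud2021,Wu2021,Upreti2024}. Their cost still grows polynomially with $m$.

Photon counting offers other possibilities. Liu, Shang, and Zhang~\cite{Liu2021} used it to verify entangled coherent states with $\mathcal O(1/\varepsilon)$ copies, where $\varepsilon$ is the infidelity to be detected. This dependence on $\varepsilon$ is optimal~\cite{Pallister2018}. The closest result to ours is that of Wang~\cite{Wang2026}, who recently attained it for every pure Gaussian target with local measurements and classical communication, using $\mathcal O(2^m/\varepsilon)$ i.i.d.\ copies. Direct fidelity estimation from displaced parity measurements~\cite{daSilva2011,Fawzi2024} also carries an exponential cost, since its estimator for a Gaussian target takes the values $\pm2^m$. A constant number of copies is known to suffice for testing whether a pure state is Gaussian~\cite{Iyer2026,Rad2026,Briet2026}. Those tests act jointly on several copies and do not reveal which Gaussian state is present.

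Here we show that dual-homodyne detection and photon counting, applied to the \emph{same} copy and linked by one round of feed-forward, remove the dependence on $m$. For equally squeezed targets, which include the state of Ref.~\cite{AML}, a single $\pm1$ outcome is an unbiased estimator of $F$. For an arbitrary pure Gaussian target with squeezing parameters $r_1,\dots,r_m$, we verify the state with
\begin{equation}
N=\Big\lceil\frac{4L}{\varepsilon}\ln\frac1\delta\Big\rceil,\quad L\leq\min\{m,\,1+r_{\max}-r_{\min}\},
\label{eq:headline}
\end{equation}
copies, where $\delta$ is the failure probability. The cost is therefore independent of $m$ for bounded squeezing, and at most linear in $m$ for unlimited squeezing.

The ingredients are established ones. Tapping a beam and feeding the measured signal forward is a standard way to implement Gaussian operations~\cite{Lam1997,Filip2005}. Displaced photon counting probes phase space directly, and a parity measurement after 50\% loss yields the vacuum probability~\cite{Banaszek1996,Wallentowitz1996}. Measuring part of a system and testing the conditional state of the rest underlies recent certification protocols for qubits~\cite{Huang2024,Gupta2025}. What we add is the observation that, with the right feed-forward, a local tap acts as a pure-loss channel in the \emph{entangled} normal modes of the target, and the protocols that follow from it.

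\section{Proposal}

Let $a=(a_1,\dots,a_m)^T$ be the annihilation operators of all the modes, heralds included, and let $D(\zeta)$ be the displacement by $\zeta\in\mathbb C^m$. A bar denotes entrywise complex conjugation. A known mean can be removed by single-mode displacements, so we take the target to be centered. Every centered pure Gaussian state has the form~\cite{Weedbrook2012}
\begin{equation}
\begin{gathered}
\ket\psi\propto\exp\Big(\frac12\sum_{j,k}A_{jk}a_j^\dagger a_k^\dagger\Big)\ket{\mathrm{vac}},\\
A=U\,\mathrm{diag}(t_1,\dots,t_m)\,U^T,
\end{gathered}
\label{eq:target}
\end{equation}
where $U$ is unitary, $t_j=\tanh r_j$, and $r_j\geq0$. In scattershot Boson Sampling, $m/2$ two-mode squeezers of strength $\chi$ feed two arms, one of which passes through the network. Then
\begin{equation}
A=\chi\begin{pmatrix}0&V\\V^T&0\end{pmatrix}
\label{eq:scattershot}
\end{equation}
with $V$ unitary. Since $A\bar A=\chi^2I$, all the $t_j$ equal $\chi$.

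For any vector $v$, write $v'=U^\dagger v$. The normal modes of the target are
\begin{equation}
c_j=\frac{a_j'-t_j\,a_j'^\dagger}{\sqrt{1-t_j^2}},\qquad \hat n_j=c_j^\dagger c_j .
\end{equation}
The joint eigenvectors $\ket{\mathbf n}$ of the $\hat n_j$ form an orthonormal basis, with $\ket{\mathbf 0}=\ket\psi$. The displaced target $D(\zeta)\ket\psi$ is the coherent state of these modes with amplitudes
\begin{equation}
\xi_j=\frac{\zeta_j'-t_j\bar\zeta_j'}{\sqrt{1-t_j^2}} .
\label{eq:xi}
\end{equation}
Because $t_j<1$, every $\xi\in\mathbb C^m$ arises in this way.

\subsection{Scaling}

Fix a transmissivity $0<\eta<1$. One test on one copy consists of four steps.
\begin{enumerate}
\item Mix each mode with vacuum on a beamsplitter of transmissivity $\eta$.
\item Measure each reflected mode by dual-homodyne detection, that is, with the measurement operators $\ket{\alpha_j}\!\bra{\alpha_j}/\pi$. Collect the outcomes in $\alpha\in\mathbb C^m$.
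\item Displace the transmitted modes by $-\beta(\alpha)$, where $\beta(\alpha)$ solves
\begin{equation}
\beta-\eta A\bar\beta=\sqrt{\eta(1-\eta)}\,A\bar\alpha .
\label{eq:beta}
\end{equation}
\item Count the photons in each transmitted mode. Output $X=+1$ (pass) if the total is even and $X=-1$ (fail) if it is odd.
\end{enumerate}
Since $\|\eta A\|<1$, Eq.~\eqref{eq:beta} has the unique solution
\begin{equation}
\beta(\alpha)=\sqrt{\eta(1-\eta)}\,(I-\eta^2A\bar A)^{-1}(A\bar\alpha+\eta A\bar A\alpha),
\end{equation}
which is real-linear in $\alpha$. Evaluating it takes $\mathcal O(m^2)$ operations per copy, after $\mathcal O(m^3)$ operations of preprocessing.

The network enters only through this classical computation. The test uses no squeezing and never interferes two signal modes. In the two-arm time-bin layout of Ref.~\cite{AML}, each arm needs one beamsplitter, one dual-homodyne detector, one displacement modulator, and one photon-number-resolving detector. It also needs a delay line that holds the transmitted pulse train until $\beta$ is known.

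We assume that (i) these measurement devices are trusted, and (ii) the source is independent of the verifier's random choices and outcomes. We make no assumption about the form, purity, or energy of $\rho$. Copies are taken to be i.i.d.\ until Sec.~\ref{sec:sampling}.

The test is a two-outcome measurement. Hence there is a Hermitian operator $O_\eta$, with $\|O_\eta\|\leq1$, such that $\langle X\rangle=\Tr(\rho\,O_\eta)$ for every $\rho$. Our central result is that
\begin{equation}
O_\eta=\prod_{j=1}^m\lambda_j^{\hat n_j},\qquad
\lambda_j=1-\frac{2\eta(1-t_j^2)}{1-\eta^2t_j^2},
\label{eq:main}
\end{equation}
with the convention $0^0=1$. We now prove this identity.

First let the input be $\ket\psi$. We use the Bargmann representation, in which $f(a^\dagger)\ket{\mathrm{vac}}$ is represented by the function $f(z)$. The beamsplitters replace $z$ by $\sqrt\eta\,z+\sqrt{1-\eta}\,y$, where $y$ labels the reflected modes. The outcome $\alpha$ sets $y=\bar\alpha$, up to a scalar factor. The transmitted modes are thus left in the state
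\begin{equation}
f_\alpha(z)\propto\exp\Big(\frac\eta2z^TAz+\sqrt{\eta(1-\eta)}\,z^TA\bar\alpha\Big).
\end{equation}
Let $\ket\phi$ be the state of Eq.~\eqref{eq:target} with $A$ replaced by $\eta A$. A displacement by $\beta$ maps $f(z)$ to a multiple of $e^{z^T\beta}f(z-\bar\beta)$, so $D(\beta)\ket\phi$ is represented by a multiple of
\begin{equation}
\exp\Big(\frac\eta2z^TAz+z^T(\beta-\eta A\bar\beta)\Big).
\end{equation}
By Eq.~\eqref{eq:beta}, the conditional state is therefore $D(\beta(\alpha))\ket\phi$.

Next let the input be $D(\zeta)\ket\psi$. The transmitted modes acquire the displacement $\sqrt\eta\,\zeta$ and the reflected modes acquire $\sqrt{1-\eta}\,\zeta$. The outcome $\alpha$ now has the effect that $\alpha-\sqrt{1-\eta}\,\zeta$ had before. After step 3 the state is, up to a phase, $D(\Delta)\ket\phi$ with
\begin{align}
\Delta&=\sqrt\eta\,\zeta+\beta\big(\alpha-\sqrt{1-\eta}\,\zeta\big)-\beta(\alpha)\nonumber\\
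&=\sqrt\eta\,\zeta-\sqrt{1-\eta}\,\beta(\zeta).
\end{align}
The outcome $\alpha$ has dropped out. Using Eq.~\eqref{eq:beta} again,
\begin{align}
\Delta-\eta A\bar\Delta&=\sqrt\eta\,(\zeta-\eta A\bar\zeta)-\sqrt\eta\,(1-\eta)A\bar\zeta\nonumber\\
&=\sqrt\eta\,(\zeta-A\bar\zeta).
\label{eq:Delta}
\end{align}
Multiplying by $U^\dagger$ gives $\Delta_j'-\eta t_j\bar\Delta_j'=\sqrt\eta\,(\zeta_j'-t_j\bar\zeta_j')$. Now apply Eq.~\eqref{eq:xi} to $\ket\phi$, whose parameters are $\eta t_j$. It shows that $D(\Delta)\ket\phi$ is the coherent state of the normal modes of $\ket\phi$ with amplitudes $\sqrt{\gamma_j}\,\xi_j$, where
\begin{equation}
\gamma_j=\frac{\eta(1-t_j^2)}{1-\eta^2t_j^2}.
\label{eq:gamma}
\end{equation}
Steps 1--3 thus act on normal mode $j$ as a pure-loss channel of transmissivity $\gamma_j$.

The total photon-number parity fixes $\ket\phi$ and anticommutes with every annihilation and creation operator. It therefore coincides with the parity of the total excitation number in the normal modes of $\ket\phi$. A coherent state of amplitude $u$ has mean parity $e^{-2|u|^2}$, and so
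\begin{equation}
\bra\psi D(\zeta)^\dagger O_\eta D(\zeta)\ket\psi=\exp\Big(-2\sum_j\gamma_j|\xi_j|^2\Big).
\label{eq:diag}
\end{equation}
In the same coherent state, the operator $\prod_j\lambda_j^{\hat n_j}$ has mean $\exp[-\sum_j(1-\lambda_j)|\xi_j|^2]$. The two means agree because $\lambda_j=1-2\gamma_j$. Both operators are bounded, since $|\lambda_j|<1$ (see the Appendix). A bounded operator is determined by its means in coherent states: its Bargmann kernel is analytic in one argument and antianalytic in the other, and so is fixed by its diagonal. This proves Eq.~\eqref{eq:main}.

\subsection{Certification}

An eigenvalue $\lambda_j$ vanishes when $\gamma_j=1/2$. For squeezing $r$, with $t=\tanh r$, this means $t^2\eta^2+2(1-t^2)\eta=1$, whose positive root is
\begin{equation}
\eta(r)=\frac1{1-t^2+\sqrt{1-t^2+t^4}}\in\big[\tfrac12,1\big).
\label{eq:eta}
\end{equation}
If all the $r_j$ equal $r$, this one choice makes every $\lambda_j$ vanish, and Eq.~\eqref{eq:main} becomes
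\begin{equation}
O_{\eta(r)}=\ket\psi\!\bra\psi,\qquad \langle X\rangle=F .
\label{eq:exact}
\end{equation}
This covers the scattershot state for every network and every squeezing strength. For example, 3\,dB of squeezing ($\chi=1/3$) calls for $\eta\approx0.544$. By Hoeffding's inequality, the average of $X$ over
\begin{equation}
N=\Big\lceil\frac2{\varepsilon^2}\ln\frac2\delta\Big\rceil
\label{eq:estimate}
\end{equation}
copies lies within $\varepsilon$ of $F$ with probability at least $1-\delta$. With $\delta=0.1$, an error of $0.1$ takes 600 copies and an error of $0.01$ takes $6\times10^4$, for any $m$. For comparison, the bound of Ref.~\cite{AML} asks for $1.3\times10^{13}$ copies at $m=25$, with its accuracy and failure parameters set to $0.1$, and it yields only a lower bound on $F$.

Unequal squeezing prevents all the $\lambda_j$ from vanishing together. However, they vary slowly with the squeezing. We show in the Appendix that
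\begin{equation}
|\lambda_j|\leq\tanh|r_j-s|\quad\text{when }\eta=\eta(s).
\label{eq:lipschitz}
\end{equation}
Cover the set $\{r_1,\dots,r_m\}$ by $\ell$ intervals of length $w\geq0$, with centers $s_1,\dots,s_\ell\geq0$. For each copy, choose $k$ uniformly at random and run the test with $\eta(s_k)$. The operator $\Omega$ describing a pass is diagonal in the basis $\ket{\mathbf n}$, with eigenvalues
\begin{equation}
q_{\mathbf n}=\frac12+\frac1{2\ell}\sum_{k=1}^\ell\prod_j\lambda_j\big(\eta(s_k)\big)^{n_j}.
\end{equation}
Clearly $q_{\mathbf 0}=1$. If $\mathbf n\neq\mathbf 0$, choose $j$ with $n_j\geq1$ and an interval $k$ that contains $r_j$. By Eq.~\eqref{eq:lipschitz}, the $k$th product has modulus at most $\tanh(w/2)$. The other products have modulus at most one. Since $1-\tanh(w/2)=2/(1+e^w)$, we obtain
\begin{equation}
g\leq q_{\mathbf n}\leq1-g\quad(\mathbf n\neq\mathbf 0),\qquad g=\frac1{\ell\,(1+e^w)} .
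\label{eq:gap}
\end{equation}
For every state $\rho$, the probability $p_{\rm fail}$ of failing one test then satisfies
\begin{equation}
g\,(1-F)\leq p_{\rm fail}\leq(1-g)(1-F).
\label{eq:sandwich}
\end{equation}

Following the framework of Ref.~\cite{Pallister2018}, we test
\begin{equation}
N=\Big\lceil\frac1{g\varepsilon}\ln\frac1\delta\Big\rceil
\label{eq:verify}
\end{equation}
copies and accept if all of them pass. The target is always accepted. A state with $F\leq1-\varepsilon$ is accepted with probability at most $(1-g\varepsilon)^N\leq\delta$.

Table~\ref{tab:gaps} lists the resulting values of $g$. In its last row, $L$ is the smallest number of unit intervals that cover the $r_j$. This number is at most $m$ and at most $1+r_{\max}-r_{\min}$, which proves Eq.~\eqref{eq:headline}.

\begin{table}[t]
\caption{The constant $g$ of Eq.~\eqref{eq:gap}. Each entry holds for any network and any number of modes.}
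\label{tab:gaps}
\begin{ruledtabular}
\begin{tabular}{lccc}
Target & $\ell$ & $w$ & $g$\\ \hline
Scattershot, or equal squeezing & 1 & 0 & $1/2$\\
Equal squeezers and vacuum inputs & 2 & 0 & $1/4$\\
Any squeezing up to 15\,dB & 1 & $\frac34\ln10$ & $>1/7$\\
Any pure Gaussian state & $L$ & 1 & $>1/(4L)$
\end{tabular}
\end{ruledtabular}
\end{table}

The upper bound in Eq.~\eqref{eq:sandwich} lets the protocol tolerate an imperfect source. Test $N=\lceil32\ln(1/\delta)/(g\varepsilon)\rceil$ copies and accept if the fraction of failures is at most $3g\varepsilon/4$. If $1-F\leq g\varepsilon/2$, the multiplicative Chernoff bound gives a rejection probability of at most $e^{-Ng\varepsilon/24}\leq\delta$. If $1-F\geq\varepsilon$, it gives an acceptance probability of at most $e^{-Ng\varepsilon/32}\leq\delta$. The ratio of the two thresholds is $g/2$, so for bounded squeezing it does not shrink as modes are added.

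Three lower bounds, proved in the Appendix, show how little room remains. First, for $\varepsilon\leq1/4$ and $\delta\leq1/8$, no measurement improves on Eq.~\eqref{eq:estimate} by more than a constant factor. The same is true of Eq.~\eqref{eq:headline} when $L$ is bounded. Second, a non-Gaussian element such as photon counting is indispensable. Any protocol built from Gaussian operations and homodyne detection, even an adaptive and collective one, needs
\begin{equation}
N\geq\frac{m\,(1-\varepsilon)^2}{2\varepsilon^2}\ln\frac1{4\delta}
\label{eq:gausslower}
\end{equation}
copies to distinguish the target from states with $F\leq1-\varepsilon$, with both errors at most $\delta$. This holds for every pure Gaussian target, even if $\rho$ is promised to be Gaussian. No refinement of the protocols in Refs.~\cite{Aolita2015,AML,Chabaud2021,Wu2021,Upreti2024} that keeps to Gaussian measurements can therefore match Eq.~\eqref{eq:headline} at fixed $L$. Third, for every target, no random choice of $\eta$ in our test achieves $g\geq3/L$.

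\subsection{Sampling}
\label{sec:sampling}

In a sampling run, the light bypasses the tap and the displacement and goes straight to the photon counters. The total variation distance between the resulting distribution and the ideal one is at most the trace distance between $\rho$ and $\ket\psi$, which is at most $\sqrt{1-F}$~\cite{Fuchs1999}. Setting $\varepsilon=\tau^2$ in Eq.~\eqref{eq:verify} thus certifies a total variation distance $\tau$. For the scattershot state and $\tau=\delta=0.1$, this takes 461 copies.

Reference~\cite{AML} also assumes that the source is stable between certification and sampling. Both that assumption and the i.i.d.\ assumption can be dropped by interleaving the two kinds of run at random. Let the source emit $N+M$ copies in an arbitrary joint state. Choose $M$ of them uniformly at random for sampling, test the other $N$, and accept if every test passes. Let $p>0$ be the probability of acceptance, and let $\sigma$ be the state of the $M$ chosen copies conditioned on acceptance. Then
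\begin{equation}
1-\bra\psi^{\otimes M}\sigma\ket\psi^{\otimes M}\leq\frac{M\ln(e/p)}{(N+1)\,g\ln2}.
\label{eq:noniid}
\end{equation}
Bounds of this kind are due to Zhu and Hayashi~\cite{Zhu2019} for finite-dimensional systems. The Appendix gives a direct proof for our setting, with no energy cutoff.

For $M=1$, Eq.~\eqref{eq:noniid} matches Eq.~\eqref{eq:verify} up to a constant factor. For general $M$, take $N\geq M\ln(e/\delta)/(g\tau^2\ln2)$. Then either the source is accepted with probability below $\delta$, or the \emph{joint} distribution of the $M$ accepted samples is within $\tau$ of $M$ independent ideal samples.

Measuring parity requires photon-number resolution. For the scattershot state, there is also a version that uses only the threshold detectors of Ref.~\cite{AML}. Choose one of the two arms at random and measure all of it by dual-homodyne detection, with outcome $\alpha$. Displace the other arm by $-\chi V^T\bar\alpha$ if the first arm was measured, or by $-\chi V\bar\alpha$ if the second was. The copy passes if no detector clicks. For threshold detectors of efficiency $\kappa$, we show in the Appendix that
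\begin{equation}
\tfrac12\kappa(1-\chi^2)(1-F)\leq p_{\rm fail}\leq1-F .
\label{eq:click}
\end{equation}
This version does not estimate $F$ exactly, but its cost is again independent of $m$.

\subsection{The role of imperfections}

Detection loss can be attributed to the source. Suppose that the dual-homodyne path, the counting path (with its delay line), and the sampling path all have the same efficiency $\kappa$. Equal loss on the two outputs of a beamsplitter can be moved to its inputs, where it leaves the vacuum port unchanged. A displacement by $-\beta/\sqrt\kappa$ before the loss equals a displacement by $-\beta$ after it. With the displacement so calibrated, the apparatus performs the ideal test on the state $\rho'$ obtained by sending $\rho$ through the loss. The sampling runs perform ideal photon counting on the same $\rho'$. All our bounds then hold with $F=\bra\psi\rho'\ket\psi$, and the certificate applies to the samples actually recorded.

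A fixed offset $v\in\mathbb C^m$ in the displacement can also be treated exactly. It replaces $\Delta$ by $\Delta+v$. In Eq.~\eqref{eq:diag}, this shifts $\xi_j$ by
\begin{equation}
\frac{v_j'-\eta t_j\bar v_j'}{\sqrt{\eta(1-t_j^2)}} .
\end{equation}
At a given $\eta\geq1/2$, the apparatus therefore performs the ideal test for a displaced target. The infidelity between that target and $\ket\psi$ is at most the squared norm of the shift, which is at most $8\|v\|^2\cosh^2r_{\max}$. Dark counts change $p_{\rm fail}$ by at most the probability of one occurring anywhere in the pulse train.

These tolerances refer to the whole train, so the requirement per mode tightens as $m$ grows. Moreover, at fixed squeezing, a constant loss per mode makes $F$ exponentially small in the number of squeezed modes. The test will then correctly reject. We certify closeness to the pure target, and we make no claim about closeness to a lossy, mixed one or about the hardness of sampling from it.

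\section{Discussion}

A beamsplitter, dual-homodyne detection, and a feed-forward displacement together attenuate the normal modes of a pure Gaussian target, however entangled those modes are. When the attenuation is one half, the photon-number parity has the target projector as its mean. For the scattershot experiment of Ref.~\cite{AML}, this replaces a fidelity bound costing $\mathcal O(m^5)$ copies by an unbiased fidelity estimate whose cost does not depend on $m$. For general pure Gaussian targets, it replaces the $\mathcal O(2^m/\varepsilon)$ copies of Ref.~\cite{Wang2026} by $\mathcal O(L/\varepsilon)$. The experimental price is a delay line, a real-time matrix multiplication, and, for the parity test, photon-number resolution.

Two questions remain open. The factor $L$ is necessary for our family of tests, but we do not know whether other single-mode measurements can remove it when the squeezing parameters are spread without bound. Also, for unequal squeezing, Eq.~\eqref{eq:sandwich} determines the infidelity only up to a constant factor. We do not know whether arbitrary additive precision can be reached in that case at a cost independent of $m$.

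\begin{thebibliography}{99}

\bibitem{AA} S.~Aaronson and A.~Arkhipov, ``The computational complexity of linear optics,'' \emph{Theory of Computing} \textbf{9}, 143 (2013).

\bibitem{Lund2014} A.~P. Lund, A.~Laing, S.~Rahimi-Keshari, T.~Rudolph, J.~L. O'Brien, and T.~C. Ralph, ``Boson sampling from a Gaussian state,'' \emph{Phys. Rev. Lett.} \textbf{113}, 100502 (2014).

\bibitem{Hamilton2017} C.~S. Hamilton, R.~Kruse, L.~Sansoni, S.~Barkhofen, C.~Silberhorn, and I.~Jex, ``Gaussian boson sampling,'' \emph{Phys. Rev. Lett.} \textbf{119}, 170501 (2017).

\bibitem{Zhong2020} H.-S. Zhong \emph{et al.}, ``Quantum computational advantage using photons,'' \emph{Science} \textbf{370}, 1460 (2020).

\bibitem{Madsen2022} L.~S. Madsen \emph{et al.}, ``Quantum computational advantage with a programmable photonic processor,'' \emph{Nature} \textbf{606}, 75 (2022).

\bibitem{Hangleiter2019} D.~Hangleiter, M.~Kliesch, J.~Eisert, and C.~Gogolin, ``Sample complexity of device-independently certified `quantum supremacy','' \emph{Phys. Rev. Lett.} \textbf{122}, 210502 (2019).

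\bibitem{Aolita2015} L.~Aolita, C.~Gogolin, M.~Kliesch, and J.~Eisert, ``Reliable quantum certification of photonic state preparations,'' \emph{Nat. Commun.} \textbf{6}, 8498 (2015).

\bibitem{AML} R.~A. Abrahao, A.~Mansouri, and A.~P. Lund, ``Boson Sampling with Gaussian input states: toward efficient scaling and certification,'' arXiv:1812.08978.

\bibitem{Chabaud2021} U.~Chabaud, F.~Grosshans, E.~Kashefi, and D.~Markham, ``Efficient verification of Boson Sampling,'' \emph{Quantum} \textbf{5}, 578 (2021).

\bibitem{Wu2021} Y.-D. Wu, G.~Bai, G.~Chiribella, and N.~Liu, ``Efficient verification of continuous-variable quantum states and devices without assuming identical and independent operations,'' \emph{Phys. Rev. Lett.} \textbf{126}, 240503 (2021).

\bibitem{Upreti2024} V.~Upreti and U.~Chabaud, ``An efficient quantum state verification framework and its application to bosonic systems,'' arXiv:2411.04688.

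\bibitem{Liu2021} Y.-C. Liu, J.~Shang, and X.~Zhang, ``Efficient verification of entangled continuous-variable quantum states with local measurements,'' arXiv:2103.16275.

\bibitem{Pallister2018} S.~Pallister, N.~Linden, and A.~Montanaro, ``Optimal verification of entangled states with local measurements,'' \emph{Phys. Rev. Lett.} \textbf{120}, 170502 (2018).

\bibitem{Wang2026} K.~Wang, ``Two-stage verification of pure continuous-variable quantum states,'' arXiv:2611.37195.

\bibitem{daSilva2011} M.~P. da~Silva, O.~Landon-Cardinal, and D.~Poulin, ``Practical characterization of quantum devices without tomography,'' \emph{Phys. Rev. Lett.} \textbf{107}, 210404 (2011).

\bibitem{Fawzi2024} O.~Fawzi, A.~Oufkir, and R.~Salzmann, ``Optimal fidelity estimation from binary measurements for discrete and continuous variable systems,'' \emph{PRX Quantum} \textbf{7}, 010309 (2026).

\bibitem{Iyer2026} V.~Iyer, B.~O'Gorman, O.~Parekh, K.~Thompson, and A.~Zhao, ``Optimal testing of fermionic and bosonic Gaussian states,'' arXiv:2609.39113.

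\bibitem{Rad2026} M.~Yaghubi Rad \emph{et al.}, ``Testing quantum Gaussianity with constant sample complexity,'' arXiv:2609.40270.

\bibitem{Briet2026} J.~Bri\"et, D.~Castro-Silva, M.~Walter, and F.~Witteveen, ``Testing bosonic and fermionic Gaussian states with a constant number of copies,'' arXiv:2610.06794.

\bibitem{Lam1997} P.~K. Lam, T.~C. Ralph, E.~H. Huntington, and H.-A. Bachor, ``Noiseless signal amplification using positive electro-optic feedforward,'' \emph{Phys. Rev. Lett.} \textbf{79}, 1471 (1997).

\bibitem{Filip2005} R.~Filip, P.~Marek, and U.~L. Andersen, ``Measurement-induced continuous-variable quantum interactions,'' \emph{Phys. Rev. A} \textbf{71}, 042308 (2005).

\bibitem{Banaszek1996} K.~Banaszek and K.~W\'odkiewicz, ``Direct probing of quantum phase space by photon counting,'' \emph{Phys. Rev. Lett.} \textbf{76}, 4344 (1996).

\bibitem{Wallentowitz1996} S.~Wallentowitz and W.~Vogel, ``Unbalanced homodyning for quantum state measurements,'' \emph{Phys. Rev. A} \textbf{53}, 4528 (1996).

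\bibitem{Huang2024} H.-Y. Huang, J.~Preskill, and M.~Soleimanifar, ``Certifying almost all quantum states with few single-qubit measurements,'' arXiv:2404.07281.

\bibitem{Gupta2025} M.~Gupta, W.~He, and R.~O'Donnell, ``Few single-qubit measurements suffice to certify any quantum state,'' arXiv:2506.11355.

\bibitem{Weedbrook2012} C.~Weedbrook \emph{et al.}, ``Gaussian quantum information,'' \emph{Rev. Mod. Phys.} \textbf{84}, 621 (2012).

\bibitem{Fuchs1999} C.~A. Fuchs and J.~van~de Graaf, ``Cryptographic distinguishability measures for quantum-mechanical states,'' \emph{IEEE Trans. Inf. Theory} \textbf{45}, 1216 (1999).

\bibitem{Zhu2019} H.~Zhu and M.~Hayashi, ``Efficient verification of pure quantum states in the adversarial scenario,'' \emph{Phys. Rev. Lett.} \textbf{123}, 260504 (2019).

\bibitem{Helstrom} C.~W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic Press, 1976).

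\bibitem{Chen2026} S.~Chen, F.~A. Mele, M.~Fanizza, A.~Li, Z.~Mann, H.-Y. Huang, Y.~Chen, and J.~Preskill, ``What resources are needed for optimal learning of bosonic Gaussian states?,'' arXiv:2603.18136.

\bibitem{Mari2012} A.~Mari and J.~Eisert, ``Positive Wigner functions render classical simulation of quantum computation efficient,'' \emph{Phys. Rev. Lett.} \textbf{109}, 230503 (2012).

\bibitem{Tsybakov} A.~B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, 2009), Chap.~2.

\end{thebibliography}

\clearpage
\widetext
\section*{Appendix}

\subsection*{Dependence of the Eigenvalues on the Squeezing}

Fix $\eta\in(0,1)$ and regard $\gamma$ and $\lambda=1-2\gamma$ as functions of $r\geq0$, with $t=\tanh r$. From Eq.~\eqref{eq:gamma},
\begin{equation}
1-\gamma=\frac{(1-\eta)(1+\eta t^2)}{1-\eta^2t^2}>0 .
\end{equation}
Hence $0<\gamma<1$ and $|\lambda|<1$. Since $(1+\lambda)/(1-\lambda)=(1-\gamma)/\gamma$, we can write
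\begin{equation}
\lambda=\tanh h(r),\qquad h(r)=\frac12\ln\Big[\frac{1-\eta}\eta\big(\cosh^2r+\eta\sinh^2r\big)\Big].
\end{equation}
Differentiating gives $dh/dr=(1+\eta)t/(1+\eta t^2)$. This is at least $t$, because $t^2<1$. It is at most one, because $1+\eta t^2-(1+\eta)t=(1-t)(1-\eta t)>0$. Thus
\begin{equation}
\tanh r\leq\frac{dh}{dr}\leq1 .
\label{eq:slope}
\end{equation}
When $\eta=\eta(s)$ we have $h(s)=0$, so $|h(r)|\leq|r-s|$. This proves Eq.~\eqref{eq:lipschitz}.

\subsection*{Correlated Copies}

We prove Eq.~\eqref{eq:noniid} using only Eq.~\eqref{eq:gap} and $q_{\mathbf 0}=1$. Consider first $M=1$. We need the probability $p$ of acceptance, and the probability $p_{\rm bad}$ of accepting and then finding the retained copy orthogonal to $\ket\psi$. The conditional infidelity is $p_{\rm bad}/p$.

Both probabilities are expectations of operators built from $\Omega$ and $I-\ket\psi\!\bra\psi$ on the individual copies. These operators are diagonal in the product basis $\ket{\mathbf n^{(0)}}\cdots\ket{\mathbf n^{(N)}}$. We may therefore treat the labels $\mathbf n^{(i)}$ as classical random variables, distributed according to the diagonal of the joint state. Put $q_i=q_{\mathbf n^{(i)}}$ and $Y=\prod_{i=0}^Nq_i\in(0,1]$. Averaging over the position of the retained copy gives
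\begin{equation}
p=\mathbb E\Big[\frac Y{N+1}\sum_{i=0}^N\frac1{q_i}\Big]\geq\mathbb E[Y],\qquad
p_{\rm bad}=\mathbb E\Big[\frac Y{N+1}\sum_{i:\,\mathbf n^{(i)}\neq\mathbf 0}\frac1{q_i}\Big].
\end{equation}
The function $q\ln(1/q)$ is concave, vanishes at $0$ and $1$, and equals $(\ln2)/2$ at $q=1/2$. It is therefore at least $\min\{q,1-q\}\ln2$. By Eq.~\eqref{eq:gap}, every term in the second sum then obeys $1/q_i\leq\ln(1/q_i)/(g\ln2)$, and hence
\begin{equation}
p_{\rm bad}\leq\frac{\mathbb E[Y\ln(1/Y)]}{(N+1)\,g\ln2}.
\end{equation}
The function $u(y)=y\ln(e/y)$ is concave and increasing on $(0,1]$, and it dominates $y\ln(1/y)$. Jensen's inequality gives $\mathbb E[Y\ln(1/Y)]\leq u(\mathbb E[Y])\leq u(p)$. Dividing by $p$ proves the case $M=1$.

For general $M$, list the retained copies in uniformly random order. Discard all of them except the $k$th. What remains is the $M=1$ protocol, applied to some state of $N+1$ copies, with the same acceptance probability $p$. So the $k$th marginal of $\sigma$ obeys the bound just proved. Summing over $k$ and using
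\begin{equation}
I-(\ket\psi\!\bra\psi)^{\otimes M}\leq\sum_{k=1}^M\big(I-\ket\psi\!\bra\psi\big)_k
\end{equation}
proves Eq.~\eqref{eq:noniid}.

\subsection*{Threshold Detectors}

For the state of Eq.~\eqref{eq:scattershot}, use the modes $(a-Aa^\dagger)/\sqrt{1-\chi^2}$. They are a unitary rotation of the $c_j$, so their vacuum is $\ket\psi$. Let $\hat N_1$ and $\hat N_2$ be the total excitation numbers of the first and second halves of these modes. For $\zeta=(\zeta_1,\zeta_2)$, the state $D(\zeta)\ket\psi$ is coherent, and its amplitude on the second half is
\begin{equation}
\xi^{(2)}=\frac{\zeta_2-\chi V^T\bar\zeta_1}{\sqrt{1-\chi^2}} .
\end{equation}

The Bargmann function of $\ket\psi$ is proportional to $\exp(\chi z_1^TVz_2)$. The outcome $\alpha$ on the first arm thus leaves the second arm in an ordinary coherent state of amplitude $\chi V^T\bar\alpha$. For the input $D(\zeta)\ket\psi$, this amplitude is $\zeta_2+\chi V^T(\bar\alpha-\bar\zeta_1)$. After the feed-forward it is $\sqrt{1-\chi^2}\,\xi^{(2)}$, and the probability of no click is $\exp[-\kappa(1-\chi^2)\|\xi^{(2)}\|^2]$.

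As in the main text, these coherent-state means identify the pass operator. It is $\mu^{\hat N_2}$, with $\mu=1-\kappa(1-\chi^2)$. Exchanging the arms gives $\mu^{\hat N_1}$, so
\begin{equation}
\Omega=\tfrac12\big(\mu^{\hat N_1}+\mu^{\hat N_2}\big).
\end{equation}
This operator fixes $\ket\psi$, and all its other eigenvalues lie in $[0,(1+\mu)/2]$. This proves Eq.~\eqref{eq:click}. If each copy is also passed without a test with probability $1/2$, the other eigenvalues move to $[1/2,(3+\mu)/4]$. The proof of Eq.~\eqref{eq:noniid} then applies with $g=\kappa(1-\chi^2)/4$.

\subsection*{Lower Bounds on the Number of Copies}

\emph{Arbitrary measurements.} This argument is standard. Given $N$ copies of one of two pure states with squared overlap $x$, the two error probabilities of any test sum to at least $1-\sqrt{1-x^N}\geq x^N/2$~\cite{Helstrom}. If both are at most $\delta$, then
\begin{equation}
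N\geq\frac{\ln[1/(4\delta)]}{\ln(1/x)} .
\end{equation}
For verification, compare $\ket\psi$ with a pure state of fidelity $1-\varepsilon$, so that $x=1-\varepsilon$. For estimation, take a unit vector $\ket{\psi^\perp}$ orthogonal to $\ket\psi$ and compare the two states
\begin{equation}
\sqrt{\frac{1\pm3\varepsilon}2}\,\ket\psi+\sqrt{\frac{1\mp3\varepsilon}2}\,\ket{\psi^\perp}.
\end{equation}
Their fidelities differ by $3\varepsilon$, so an estimate with error $\varepsilon$ distinguishes them. Their squared overlap is $x=1-9\varepsilon^2$. For $\varepsilon\leq1/4$ and $\delta\leq1/8$, the two bounds are of order $\varepsilon^{-1}\ln\delta^{-1}$ and $\varepsilon^{-2}\ln\delta^{-1}$, respectively.

\emph{Gaussian measurements.} We adapt the approach of Chen \textit{et al.}~\cite{Chen2026} to Gaussian state learning. They noted that the vacuum and a weak thermal state have Wigner functions that are much closer than the states themselves. We use the following fact~\cite{Mari2012}. On inputs with nonnegative Wigner functions, the outcomes of any protocol made of Gaussian ancillas, Gaussian operations, homodyne detection, and classical feed-forward can be simulated from one sample of the Wigner function of each input copy.

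Let $\rho$ be thermal in each normal mode $c_j$, with mean occupation $\bar n=\varepsilon/[m(1-\varepsilon)]$. This state is Gaussian, and
\begin{equation}
F=(1+\bar n)^{-m}\leq\frac1{1+m\bar n}=1-\varepsilon .
\end{equation}
The Wigner functions of $\ket\psi$ and $\rho$ are centered Gaussians in $2m$ dimensions, whose covariance matrices differ by the factor $1+2\bar n$. Their relative entropy is
\begin{equation}
K=m\Big[\ln(1+2\bar n)-\frac{2\bar n}{1+2\bar n}\Big]=m\int_0^{2\bar n}\frac{y\,dy}{(1+y)^2}\leq2m\bar n^2=\frac{2\varepsilon^2}{m(1-\varepsilon)^2}.
\end{equation}
By the Bretagnolle--Huber inequality~\cite{Tsybakov}, the two error probabilities of any test on $N$ samples sum to at least $e^{-NK}/2$. Requiring both to be at most $\delta$ gives $N\geq\ln[1/(4\delta)]/K$, which implies Eq.~\eqref{eq:gausslower}.

\emph{Random choices of $\eta$.} Cover the $r_j$ greedily by closed unit intervals, starting each interval at the smallest value not yet covered. This uses at least $L$ intervals. Their left endpoints therefore provide $L$ normal modes whose squeezing parameters are more than one apart.

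Fix any $\eta$. By Eq.~\eqref{eq:slope}, the corresponding values $h(r_j)$ are separated by at least
\begin{equation}
d=\int_0^1\tanh r\,dr=\ln\cosh1>0.43 .
\end{equation}
An interval of length $b$ contains at most $1+b/d$ of these values. The sets $\{h:\sech^2h>y\}$, for $0<y<1$, are intervals, so integrating over $y$ gives
\begin{equation}
\sum_j\sech^2h(r_j)\leq1+\frac1d\int_{-\infty}^\infty\sech^2h\,dh=1+\frac2d<6,
\end{equation}
where the sum runs over the $L$ selected modes.

By Eq.~\eqref{eq:main}, the state with two excitations in normal mode $j$ and none elsewhere fails the test with probability $(1-\lambda_j^2)/2=\frac12\sech^2h(r_j)$. Now average over any distribution of $\eta$. The $L$ failure probabilities sum to less than $3$, so one of them is less than $3/L$. The corresponding state has $F=0$. Hence the lower bound in Eq.~\eqref{eq:sandwich} cannot hold with $g\geq3/L$, and the last row of Table~\ref{tab:gaps} is tight up to a constant factor for this family of tests.

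\end{document}
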